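\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\wi}{\widetilde}

\title{\bf A short proof of the spectral decomposition of neutral
two-dimensional Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Champagnat, Diaconis and Miclo proved that the right eigenvectors of a neutral
two-type population chain without mutation factor into a polynomial, common to
all such chains, and a function of the total size. They also ordered the
associated Dirichlet eigenvalues. We give a short, self-contained proof of
these results, for finite chains and for infinite, compact, reversible ones.
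In the basis $\binom Xa\binom Yb$, the equations defining the polynomials
reduce to a first-order recursion. The transition matrix then splits into
blocks which, after a diagonal conjugation, decrease entry by entry.
Compactness and the ordering of the eigenvalues both follow from this
monotonicity.
\end{abstract}

\section{Introduction}

This paper gives an elementary proof of the main results of Champagnat,
Diaconis and Miclo~\cite{CDM} on \emph{neutral} two-dimensional Markov chains.
Such a chain $(X_t,Y_t)$ counts the individuals of two types in a population
whose total size $Z_t=X_t+Y_t$ is itself a Markov chain, absorbed at $0$, with
an arbitrary transition matrix $(p_{n,m})$. When $Z$ increases, individuals
are added one at a time, each copying the type of a uniformly chosen member of
the current population. When $Z$ decreases, uniformly chosen individuals are
removed. There is no mutation and no immigration.

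The main theorem of~\cite{CDM} says that the eigenspaces of the transition
matrix $\Pi$ of $(X,Y)$ are spanned by vectors $P_d(i,j)\,u_{i+j}$, where the
polynomials $P_d$ do not depend on $(p_{n,m})$. In~\cite{CDM}, these
polynomials are obtained from a singular Sturm--Liouville problem, a
commutation relation between difference operators and a dimension count. They
are then identified with limits of the Hahn polynomials used by Karlin and
McGregor~\cite{KM} for models with mutation or immigration. Infinite chains
are handled by comparing operator norms of truncations. The Dirichlet
eigenvalues are ordered by means of max--min formulas, the sign changes of
$P_d$, the irreducibility of the two-dimensional chain and a passage to the
limit.

We replace these arguments by two computations. The first uses only Pascal's
rule, and gives at once the existence, the uniqueness and the expression of
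the polynomials:
\begin{equation}\label{eq:Pd}
  P_d(X,Y)=\sum_{a=1}^{d-1}(-1)^{a-1}\binom{d-2}{a-1}\binom Xa\binom Y{d-a},
  \qquad d\geq2 .
\end{equation}
The two properties needed to decompose $\Pi$ can be read off this formula. The
second computation shows that, for $d\geq1$, the block of $\Pi$ attached to
$P_d$ is diagonally conjugate to
\begin{equation}\label{eq:Kd}
  K_d(n,m)=p_{n,m}\prod_{r=n}^{m-1}\Big(1-\frac{d(d-1)}{r(r+1)}\Big),
  \qquad n,m\geq d,
\end{equation}
where the product is $1$ if $m\leq n$. These matrices decrease with $d$, which
gives compactness and the inequalities between eigenvalues, including the
strict ones. The only outside results we use are the Perron--Frobenius theorem
and the spectral theorem for compact self-adjoint operators.

Both computations have antecedents. Writing Hahn polynomials as alternating
sums of products of shifted factorials is classical, as is their link with
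difference equations of the kind solved below (see e.g.~\cite{Dunkl,Macdonald}).
Up and down operators on graded graphs were applied to Markov chains by
Fulman~\cite{Fulman}, Petrov~\cite{Petrov} and F\'eray and
Rivera-Lopez~\cite{FRL}, among others. The last two works use a triangular
action on functions that count sub-objects, and our identities~\eqref{eq:pascal}
are an instance of this idea on the Pascal triangle. The adjointness of the two
operators is also standard there. In~\eqref{eq:Kd} one recognizes the
probability that $d$ lineages do not merge, whose role in the spectrum of
exchangeable models goes back to Cannings~\cite{Cannings}; see~\cite{Corujo}
for a recent account of the multitype Moran model. The theorems below, and the
plan of reducing $\Pi$ to one-dimensional blocks, are due to~\cite{CDM}. Our
contribution is the shorter route to them, which also expresses every Dirichlet
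spectrum in terms of the matrices~\eqref{eq:Kd}.

Section~\ref{sec:poly} constructs the polynomials (Theorem~3.1 of~\cite{CDM},
in the numbering of the arXiv version). Section~\ref{sec:spec} proves the main
theorem for finite and infinite state spaces (Theorems~4.2 and~4.8
of~\cite{CDM}). Section~\ref{sec:dir} orders the Dirichlet eigenvalues
(Theorems~5.1 and~5.2 of~\cite{CDM}). We do not revisit the diffusion analogue
or the application to quasi-stationary distributions. An appendix lists the
notation.

\section{On the universal polynomials}
\label{sec:poly}

In this section we solve in $\RR[X,Y]$, for each integer $d\geq0$, the system
\begin{subequations}\label{eq:sys}
\begin{align}
  XP(X+1,Y)+YP(X,Y+1)&=(X+Y+d)\,P(X,Y),\label{eq:up}\\
  XP(X-1,Y)+YP(X,Y-1)&=(X+Y-d)\,P(X,Y).\label{eq:down}
\end{align}
\end{subequations}

\begin{thm}\label{thm:poly}
The solutions of~\eqref{eq:sys} are the constants if $d=0$, the linear
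combinations of $X$ and $Y$ if $d=1$, and the multiples of the
polynomial~\eqref{eq:Pd}, which has degree $d$, if $d\geq2$.
\end{thm}

We set $P_0=1$ and $P_1=X$. The next three polynomials are
\[
  P_2=XY,\qquad P_3=\tfrac12XY(Y-X),\qquad P_4=\tfrac16XY(X^2-3XY+Y^2+1).
\]
For $d\geq2$, the normalization of~\cite{CDM} is obtained by multiplying $P_d$
by $2\,(d-1)!\sqrt{d(d-1)(2d-1)}$. This has no effect on what follows.

Let $\ZZ_+=\{0,1,\dots\}$ and $\NN=\{1,2,\dots\}$. We call
$L_n=\{(i,j)\in\ZZ_+^2:i+j=n\}$ the $n$-th \emph{level}, and the sets
$\{i=0\}$ and $\{j=0\}$ the \emph{axes}. Put
\[
  w(i,j)=\frac{i+j}{ij}\quad\text{on }\NN^2,\qquad
  \langle f,g\rangle_n=\sum_{x\in L_n\cap\NN^2}w(x)f(x)g(x).
\]

\begin{prop}\label{prop:P}
\begin{description}
\item[\textmd{(a)}] $P_d$ vanishes on $L_n$ for $n<d$. If $d\geq2$, it also
  vanishes on the axes.
\item[\textmd{(b)}] The restrictions of $P_0,\dots,P_n$ to $L_n$ form a basis
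  of the functions on $L_n$.
\item[\textmd{(c)}] There are constants $\kappa_d>0$ such that, for
  $2\leq d,e\leq n$,
  \[
    \langle P_d,P_e\rangle_n=\delta_{de}\,\kappa_d\,n\binom{n+d-1}{2d-1}.
  \]
\end{description}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
With the convention $\binom X{-1}=0$, we have for all $a\geq0$
\begin{equation}\label{eq:pascal}
\begin{aligned}
  X\binom{X-1}a&=(X-a)\binom Xa,\\
  X\binom{X+1}a&=(X+a)\binom Xa+(a-1)\binom X{a-1}.
\end{aligned}
\end{equation}
The first identity is immediate. The second follows from Pascal's rule and
$(X-a+1)\binom X{a-1}=a\binom Xa$.

Expand $P=\sum c_{a,b}\binom Xa\binom Yb$ in the basis of $\RR[X,Y]$ formed by
these products. By the first identity, the two sides of~\eqref{eq:down} differ
by $\sum(d-a-b)\,c_{a,b}\binom Xa\binom Yb$. So~\eqref{eq:down} holds if and
only if $P=\sum_{a=0}^dc_a\binom Xa\binom Y{d-a}$. For such a $P$, by the
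second identity, the two sides of~\eqref{eq:up} differ by
\[
  \sum_{a=0}^{d-1}\big(a\,c_{a+1}+(d-1-a)\,c_a\big)\binom Xa\binom Y{d-1-a}.
\]
If $d\leq1$, this is always zero. If $d\geq2$, it is zero exactly when
$c_0=c_d=0$ and $c_{a+1}=-\frac{d-1-a}{a}\,c_a$ for $1\leq a\leq d-2$, that
is, when $c_a=(-1)^{a-1}\binom{d-2}{a-1}c_1$ for all $a$.
\end{proof}

The meaning of~\eqref{eq:sys} is given by the Markov kernels of one birth and
of one death, defined for $n=i+j\geq1$ by
\begin{align*}
  Bf(i,j)&=\tfrac in\,f(i+1,j)+\tfrac jn\,f(i,j+1),\\
  Df(i,j)&=\tfrac in\,f(i-1,j)+\tfrac jn\,f(i,j-1).
\end{align*}
Indeed, every solution of~\eqref{eq:sys} satisfies
\begin{equation}\label{eq:BD}
  BP=\frac{n+d}n\,P\quad\text{and}\quad DP=\frac{n-d}n\,P\qquad\text{on }L_n .
\end{equation}
We shall also use the relation
\begin{equation}\label{eq:balance}
  w(x)B(x,y)=w(y)D(y,x),\qquad x,y\in\NN^2 .
\end{equation}
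For $x=(i,j)$, both sides equal $1/j$ if $y=(i+1,j)$, $1/i$ if $y=(i,j+1)$,
and $0$ otherwise.

\begin{proof}[Proof of Proposition~\ref{prop:P}]
Point~(a) holds because $\binom ia\binom j{d-a}=0$ unless $i\geq a$ and
$j\geq d-a$.

For $d\geq2$, substitute $Y=n-X$ in~\eqref{eq:Pd}. Each term has degree $d$ in
$X$, with a leading coefficient of sign $(-1)^{a-1}(-1)^{d-a}=(-1)^{d-1}$. So
$P_d(X,n-X)$ has degree exactly $d$, and this is also true for $d=0,1$. Since
$L_n$ has $n+1$ points, (b) follows.

By~\eqref{eq:balance}, $\langle Bf,g\rangle_n=\langle f,Dg\rangle_{n+1}$
whenever $g$ vanishes on the axes. For $d\geq e\geq2$ and $n\geq1$, this and
\eqref{eq:BD} give
\[
  \frac{n+d}n\,\langle P_d,P_e\rangle_n
  =\frac{n+1-e}{n+1}\,\langle P_d,P_e\rangle_{n+1}.
\]
If $d>e$, then $\langle P_d,P_e\rangle_{d-1}=0$ by~(a), and $n+1-e>0$ for
$n\geq d-1$, so the product vanishes on all later levels. If $d=e$, the
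recursion is the one satisfied by $n\binom{n+d-1}{2d-1}$ for $n\geq d$, and
$\langle P_d,P_d\rangle_d>0$ because $P_d(1,d-1)=1$. This proves~(c).
\end{proof}

\section{Spectral decomposition of the transition matrix}
\label{sec:spec}

Let $\cS_Z$ be $\{0,\dots,N\}$ or $\ZZ_+$, and let $\Pi_0=(p_{n,m})$ be a
stochastic matrix on $\cS_Z$ with $p_{0,0}=1$. The neutral chain lives on
$\cS=\bigcup_{n\in\cS_Z}L_n$. It is absorbed at $(0,0)$ and, for $x\in L_n$,
$n\geq1$, and $y\in L_m$, its transition matrix is
\[
  \Pi(x,y)=\begin{cases}
    p_{n,m}\,B^{m-n}(x,y)&\text{if }m\geq n,\\
    p_{n,m}\,D^{n-m}(x,y)&\text{if }m<n.
  \end{cases}
\]
We write $\wi\Pi$ for the restriction of $\Pi$ to $\cS^*=\cS\cap\NN^2$, and
$\wi\Pi_0$ for that of $\Pi_0$ to $\cS_Z\setminus\{0\}$. Functions on $\cS^*$
are extended by zero to the axes. Eigenvectors are right eigenvectors, and may
be complex. When $\cS$ is infinite, the series $\Pi v$ is summed level by
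level.

For $d\geq1$, define $\Pi_d=(p^{(d)}_{n,m})$ on $\{n\in\cS_Z:n\geq d\}$ by
\[
  p^{(d)}_{n,m}=\begin{cases}
    p_{n,m}\prod_{r=n}^{m-1}\frac{r+d}r&\text{if }m\geq n,\\[1mm]
    p_{n,m}\prod_{r=m+1}^{n}\frac{r-d}r&\text{if }m<n,
  \end{cases}
\]
and put $p^{(0)}_{n,m}=p_{n,m}$. Since
$\binom rd/\binom{r+1}d=\frac{r+1-d}{r+1}$ and
$(r+d)(r+1-d)=r(r+1)-d(d-1)$, the matrix~\eqref{eq:Kd} satisfies
\begin{equation}\label{eq:conj}
  K_d(n,m)=\binom nd\;p^{(d)}_{n,m}\,\binom md^{-1}.
\end{equation}
Thus $\Pi_d$ is diagonally conjugate to $K_d$. Each factor in~\eqref{eq:Kd}
lies in $(0,1]$ and decreases with $d$. Extending the matrices by zero, we get
the entrywise inequalities
\begin{equation}\label{eq:mono}
  \wi\Pi_0=K_1\geq K_2\geq K_3\geq\dots\geq0 .
\end{equation}

For a vector $u=(u_n)_{n\geq d}$, we denote by $P_du$ the function
$(i,j)\mapsto P_d(i,j)u_{i+j}$, which is zero below level $d$. The next
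proposition covers finite and infinite state spaces together.

\begin{prop}\label{prop:dec}
\begin{description}
\item[\textmd{(a)}] Every function $v$ on $\cS$ has a unique expansion
  $v=\sum_{d\geq0}P_du^{(d)}$, the sum being finite on each level. It vanishes
  on $\{i=0\}$ if and only if $u^{(0)}=0$, and on both axes if and only if
  $u^{(0)}=0$ and $u^{(1)}=0$.
\item[\textmd{(b)}] Whenever $\Pi_du$ is defined,
  $\Pi(P_du)=P_d(\Pi_du)$. For $d=1$, this remains true with $Y$ in place of
  $P_1=X$.
\item[\textmd{(c)}] Assume that $\wi\Pi_0$ is reversible for a positive
  measure $\mu$, and set
  \[
    \nu(i,j)=\frac{(i+j)\,\mu_{i+j}}{ij},\qquad
    \mu^{(d)}_n=n\binom{n+d-1}{2d-1}\mu_n\quad(n\geq d\geq1).
  \]
  Then $\wi\Pi$ is reversible for $\nu$. Moreover, $\LL^2(\cS^*,\nu)$ is the
  orthogonal sum of the spaces
  $\mathcal V_d=\{P_du:u\in\LL^2(\mu^{(d)})\}$, $d\geq2$, and
  $\|P_du\|_\nu^2=\kappa_d\|u\|^2_{\mu^{(d)}}$.
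\end{description}
\end{prop}

\begin{proof}
Point~(a) is Proposition~\ref{prop:P}~(b) applied on each level, together with
$v(0,n)=u^{(0)}_n$ and $v(n,0)=u^{(0)}_n+nu^{(1)}_n$.

Let $x\in L_n$. Iterating~\eqref{eq:BD} gives
\[
  \sum_{y\in L_m}\Pi(x,y)P_d(y)=p^{(d)}_{n,m}P_d(x)\qquad\text{if }n,m\geq d .
\]
If $n<d$, the sum is likewise a multiple of $P_d(x)$, hence zero. Multiplying
by $u_m$ and summing over $m\geq d$ proves~(b). The same computation applies to
$Y$, which also solves~\eqref{eq:sys} for $d=1$.

A sequence of births started in $\NN^2$ stays in $\NN^2$, so
\eqref{eq:balance} iterates to $w(x)B^{m-n}(x,y)=w(y)D^{m-n}(y,x)$ for
$x\in L_n\cap\NN^2$, $y\in L_m\cap\NN^2$ and $m\geq n$. Multiplying by
$\mu_np_{n,m}=\mu_mp_{m,n}$ gives $\nu(x)\Pi(x,y)=\nu(y)\Pi(y,x)$. Finally,
$\nu=\mu_nw$ on $L_n$, so the rest of~(c) follows from~(a) and
Proposition~\ref{prop:P}~(c).
\end{proof}

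\subsection{The case of finite state space}

We can now prove the main theorem.

\begin{thm}\label{thm:finite}
Let $\cS_Z=\{0,\dots,N\}$.
\begin{description}
\item[\textmd{(a)}] If $u$ is an eigenvector of $\Pi_d$, then $P_du$ is an
  eigenvector of $\Pi$ with the same eigenvalue. For $d\geq2$, it is also an
  eigenvector of $\wi\Pi$ with this eigenvalue.
\item[\textmd{(b)}] Every eigenvector of $\Pi$ is a sum of eigenvectors of this
  form, all with the same eigenvalue.
\item[\textmd{(c)}] If $\wi\Pi_0$ is reversible for a positive measure $\mu$,
  then $\wi\Pi$ is reversible for $\nu$ and has a $\nu$-orthonormal basis of
  eigenvectors $P_du$, $d\geq2$. Furthermore, $\Pi$ has a basis of eigenvectors
  $P_du$, $d\geq0$.
\end{description}
\end{thm}

\begin{proof}
By Proposition~\ref{prop:dec}~(a) and~(b), the map
$(u^{(d)})_d\mapsto\sum_dP_du^{(d)}$ is an isomorphism which carries
$\Pi_0\oplus\dots\oplus\Pi_N$ to $\Pi$, and $\Pi_2\oplus\dots\oplus\Pi_N$ to
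$\wi\Pi$. This proves~(a) and~(b).

In the reversible case, $\wi\Pi$ is self-adjoint and preserves the orthogonal
spaces $\mathcal V_d$, so each of them has an orthonormal basis of
eigenvectors. It remains to diagonalize $\Pi_1$ and $\Pi_0$. The first is
conjugate to the reversible matrix $K_1=\wi\Pi_0$. A basis of eigenvectors of
the second consists of the constant vector and a basis of eigenvectors of
$\wi\Pi_0$, extended by zero at $0$.
\end{proof}

\begin{rem}
Stochasticity entered this proof only through the facts that $0$ is absorbing
and that the constant vector is an eigenvector of $\Pi_0$. The theorem
therefore holds in continuous time too, with $\Pi_0$ and $\Pi$ the generators.
\end{rem}

\subsection{The case of infinite state space}

In the next statement, the terms $\frac i{i+j}v_{i+j}$ and
$\frac j{i+j}v_{i+j}$ are taken to be zero at the origin.

\begin{thm}\label{thm:infinite}
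Let $\cS_Z=\ZZ_+$.
\begin{description}
\item[\textmd{(a)}] Theorem~\ref{thm:finite}~(a) remains true.
\item[\textmd{(b)}] Assume that $\wi\Pi_0$ is reversible for a positive measure
  $\mu$ and compact on $\LL^2(\NN,\mu)$. Then $\wi\Pi$ is compact and
  self-adjoint on $\LL^2(\NN^2,\nu)$, and has an orthonormal basis of
  eigenvectors $P_du^{(d),l}$, $d\geq2$, $l\geq1$. Every eigenvector of $\wi\Pi$
  in this space is a sum of eigenvectors $P_du$ with the same eigenvalue. The
  sum is finite if the eigenvalue is nonzero, and converges in norm otherwise.
\item[\textmd{(c)}] Under the assumptions of~(b), let $V$ be the space of
  functions
  \begin{equation}\label{eq:V}
    v(i,j)=a+\frac i{i+j}\,v^{(1)}_{i+j}+\frac j{i+j}\,v^{(2)}_{i+j}+v^{(3)}(i,j)
  \end{equation}
  with $a\in\RR$, $v^{(1)},v^{(2)}\in\LL^2(\NN,\mu)$ and
  $v^{(3)}\in\LL^2(\NN^2,\nu)$. There are vectors $u^{(1),l}$, $l\geq1$, such
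  that the functions $1$, $Xu^{(1),l}$, $Yu^{(1),l}$ and $P_du^{(d),l}$,
  $d\geq2$, are eigenvectors of $\Pi$, and every $v\in V$ has a unique expansion
  \[
    v=a+\sum_l\alpha_l\,Xu^{(1),l}+\sum_l\beta_l\,Yu^{(1),l}
      +\sum_{d\geq2,\;l}\gamma_{dl}\,P_du^{(d),l}
  \]
  in which $\sum_l\alpha_l\,nu^{(1),l}_n$ and $\sum_l\beta_l\,nu^{(1),l}_n$
  converge in $\LL^2(\NN,\mu)$ and the last series converges in
  $\LL^2(\NN^2,\nu)$.
\end{description}
\end{thm}

\begin{proof}
Point~(a) follows from Proposition~\ref{prop:dec}~(a) and~(b).

A reversible substochastic matrix is a self-adjoint contraction of the
associated $\LL^2$ space, by the Cauchy--Schwarz inequality. This applies to
$\wi\Pi_0$ and $\wi\Pi$. Hence each $\Pi_d$, $d\geq1$, is a self-adjoint
contraction of $\LL^2(\mu^{(d)})$. For $d\geq2$, this is
Proposition~\ref{prop:dec}. For $d=1$, the isometry $u\mapsto(nu_n)$ from
$\LL^2(\mu^{(1)})$ onto $\LL^2(\mu)$ carries $\Pi_1$ to $\wi\Pi_0$,
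by~\eqref{eq:conj}.

Let $S_d$ be the matrix of $\Pi_d$ in the orthonormal basis
$(\delta_n/\sqrt{\mu^{(d)}_n})_{n\geq d}$. It is symmetric, nonnegative and
diagonally conjugate to $K_d$. A diagonal conjugation preserves the product of
the $(n,m)$ and $(m,n)$ entries, so $S_d(n,m)=\sqrt{K_d(n,m)K_d(m,n)}$.
By~\eqref{eq:mono},
\begin{equation}\label{eq:monoS}
  S_1\geq S_2\geq S_3\geq\dots\geq0 .
\end{equation}
If $0\leq M\leq M'$ entrywise, then $|Mu|\leq M'|u|$, and so
$\|M\|\leq\|M'\|$ on $\ell^2$. Let $E_k$ denote multiplication by the indicator
of the sizes $n>k$. Since $\wi\Pi$ is the orthogonal sum of the $S_d$,
$d\geq2$,
\[
  \|E_k\wi\Pi\|=\sup_{d\geq2}\|E_kS_d\|\leq\|E_kS_1\| .
\]
The right-hand side tends to $0$ as $k\to\infty$, because $S_1$ is compact and
$E_k\to0$ strongly. As $\wi\Pi-E_k\wi\Pi$ has finite rank, $\wi\Pi$ is compact.
The spectral theorem on each $\mathcal V_d$ now gives the basis of~(b). The
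components of an eigenvector in the spaces $\mathcal V_d$ are zero or
eigenvectors with the same eigenvalue, and nonzero eigenvalues have finite
multiplicity. This proves~(b).

For~(c), choose the $u^{(1),l}$ so that the vectors $(nu^{(1),l}_n)_n$ form an
orthonormal basis of eigenvectors of $\wi\Pi_0$. All the listed functions are
then eigenvectors of $\Pi$, by Proposition~\ref{prop:dec}~(b). The four terms
of~\eqref{eq:V} are determined by $v$, since $a=v(0,0)$,
$v^{(1)}_n=v(n,0)-a$ and $v^{(2)}_n=v(0,n)-a$. An expansion as in~(c) is
therefore the same thing as the expansions of $v^{(1)}$, $v^{(2)}$ and
$v^{(3)}$ in our orthonormal bases, which exist and are unique.
\end{proof}

\section{On the ordering of Dirichlet eigenvalues}
\label{sec:dir}

Consider the domains
\[
  \cS_1^*=\{(i,j)\in\cS:i\geq1\},\qquad
  \cS_k^*=\{(i,j)\in\cS^*:i+j\geq k\}\quad(k\geq2).
\]
A \emph{Dirichlet eigenvector} in $\cS^*_k$, with eigenvalue $\theta$, is a
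nonzero function $v$ which vanishes outside $\cS_k^*$ and satisfies
$\Pi v=\theta v$ on $\cS_k^*$. We write $\theta^D_k$ for the supremum of the
moduli of the Dirichlet eigenvalues in $\cS^*_k$, and $\theta^{(d)}$ for that
of the eigenvalues of $\Pi$ having an eigenvector $P_du$. For a matrix $M$
indexed by sizes, $M[k]$ is its restriction to the sizes $n\geq k$, extended by
zero when we compare matrices.

The Dirichlet problems split in the same way as $\Pi$. Indeed, let $k\geq2$. By
Proposition~\ref{prop:dec}~(a), the functions vanishing outside $\cS^*_k$ are
the sums $\sum_{d\geq2}P_du^{(d)}$ with $u^{(d)}_n=0$ for $n<k$. The Dirichlet
operator applies $\Pi$ and then erases the levels below $k$, and both steps act
on each $u^{(d)}$ separately. For $k=1$, the sum runs over $d\geq1$ and nothing
is erased. Hence the restriction of $\Pi$ to $\cS^*_k$ is conjugate to
\begin{equation}\label{eq:split}
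  \bigoplus_{d\geq1}\Pi_d\quad\text{if }k=1,\qquad\qquad
  \bigoplus_{d\geq2}\Pi_d[k]\quad\text{if }k\geq2 .
\end{equation}
In particular, an eigenvector $P_du$ of $\Pi$ is a Dirichlet eigenvector in
$\cS^*_k$ for all $1\leq k\leq d$.

\subsection{The case of finite state space}

Let $\rho$ denote the spectral radius. We use the Perron--Frobenius theorem in
the following form~\cite[Ch.~2]{BP}. If $0\leq M\leq M'$ are finite square
matrices, then $\rho(M)$ is an eigenvalue of $M$ and $\rho(M)\leq\rho(M')$. The
inequality is strict if $M'$ is irreducible and $M\neq M'$.

\begin{thm}\label{thm:dir-finite}
Let $\cS_Z=\{0,\dots,N\}$ with $N\geq1$. The suprema $\theta^D_k$ and
$\theta^{(d)}$ are themselves eigenvalues of the corresponding problems.
\begin{description}
\item[\textmd{(a)}] We have
  \[
    1=\theta^{(0)}\geq\theta^{(1)}\geq\dots\geq\theta^{(N)}=p_{N,N},\qquad
    \theta^D_1\geq\dots\geq\theta^D_N,
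  \]
  and $\theta^D_k\geq\theta^{(k)}$ for $1\leq k\leq N$, with equality when
  $k\in\{1,2,N\}$.
\item[\textmd{(b)}] If $1\leq k\leq N-1$ and $\Pi_0[k]$ is irreducible, then
  $\theta^D_k>\theta^D_{k+1}$ and $\theta^{(k)}>\theta^{(k+1)}$. If moreover
  $k\geq3$, then $\theta^D_k>\theta^{(k)}$. Finally, if $\wi\Pi_0$ is
  irreducible and $p_{n,0}>0$ for some $n\geq1$, then $\theta^{(1)}<1$.
\end{description}
\end{thm}

\begin{proof}
Put $A_1=K_1$ and $A_k=K_2[k]$ for $k\geq2$. By~\eqref{eq:conj}
and~\eqref{eq:mono}, the first block in~\eqref{eq:split} has the largest
spectral radius. Therefore
\[
  \theta^D_k=\rho(A_k),\qquad \theta^{(k)}=\rho(K_k)\qquad(k\geq1),
\]
and these numbers are eigenvalues. Also $\theta^{(0)}=\rho(\Pi_0)=1$, and
$\rho(K_1)\leq1$ as $K_1$ is substochastic. Point~(a) now follows from
\[
  K_k\geq K_{k+1},\qquad A_k\geq A_{k+1},\qquad A_k\geq K_k,
\]
from $A_k=K_k$ for $k\in\{1,2,N\}$, and from $K_N=(p_{N,N})$.

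For~(b), view these matrices as indexed by $\{k,\dots,N\}$. Both $A_k$ and
$K_k$ have the same positive entries as $\Pi_0[k]$, so they are irreducible.
Since $k<N$, irreducibility gives some $m>k$ with $p_{k,m}>0$. At the entry
$(k,m)$, the matrices $A_k$ and $K_k$ are positive while $A_{k+1}$ and
$K_{k+1}$ vanish. If $k\geq3$, then also $A_k(k,m)>K_k(k,m)$ by~\eqref{eq:Kd}.
This gives the three strict inequalities. For the last claim, compare $K_1$
with the irreducible stochastic matrix obtained by adding $p_{n,0}$ to its
$n$-th diagonal entry for every $n\geq1$.
\end{proof}

\subsection{The case of infinite state space}

Assume now that $\cS_Z=\ZZ_+$ and that $\wi\Pi_0$ is reversible and compact, as
in Theorem~\ref{thm:infinite}~(b). We use the function spaces of~\cite{CDM}.
Dirichlet eigenvectors are sought in $\LL^2(\NN^2,\nu)$ if $k\geq2$, and among
the elements of $V$ vanishing on $\{i=0\}$ if $k=1$. In the definition of
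$\theta^{(d)}$, we require $u\in\LL^2(\mu^{(d)})$ if $d\geq1$. If $d=0$, we
require $u\in\RR\mathbf 1\oplus\LL^2(\NN,\mu)$, where the second component
vanishes at $0$.

\begin{thm}\label{thm:dir-infinite}
The suprema $\theta^D_k$ and $\theta^{(d)}$ are themselves eigenvalues of the
corresponding problems. We have
\[
  1=\theta^{(0)}\geq\theta^{(1)}\geq\theta^{(2)}\geq\dots,\qquad
  \theta^D_1\geq\theta^D_2\geq\dots,
\]
and $\theta^D_k\geq\theta^{(k)}$ for all $k\geq1$, with equality when
$k\in\{1,2\}$.
\end{thm}

\begin{proof}
The elements of $V$ vanishing on $\{i=0\}$ are the functions $P_1u+v^{(3)}$
with $u\in\LL^2(\mu^{(1)})$ and $v^{(3)}\in\LL^2(\NN^2,\nu)$. So, on the spaces
above, \eqref{eq:split} is a Hilbert sum whose blocks are unitarily equivalent
to the matrices $S_d[k]$, and its eigenvalues are those of its blocks.

Each block $S$ is compact, symmetric and nonnegative. Since
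$|\langle u,Su\rangle|\leq\langle|u|,S|u|\rangle$, its norm is the supremum of
its quadratic form on the unit ball, and is therefore an eigenvalue. The norm
is monotone on nonnegative matrices, so~\eqref{eq:monoS} gives
\[
  \theta^{(d)}=\|S_d\|\quad(d\geq1),\qquad \theta^D_1=\|S_1\|,\qquad
  \theta^D_k=\|S_2[k]\|\quad(k\geq2).
\]
The assertions about these numbers follow from~\eqref{eq:monoS} and from
$S_2[k]\geq S_2[k+1]$ and $S_2[k]\geq S_k$ for $k\geq2$. Finally, $\Pi_0$ acts
on $\RR\mathbf 1\oplus\LL^2(\NN,\mu)$ as $1\oplus\wi\Pi_0$, and
$\theta^{(1)}=\|\wi\Pi_0\|\leq1$. Hence $\theta^{(0)}=1\geq\theta^{(1)}$.
\end{proof}

\appendix
\section{Notations}

\begin{tabular}{@{}lp{0.74\linewidth}@{}}
$L_n$ & the states of total size $n$\\
$\cS$, $\cS^*$, $\cS^*_k$ & the state space, its part off the axes, and the
  Dirichlet domains\\
$P_d$, $P_du$ & the universal polynomials, and the function
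  $P_d(i,j)u_{i+j}$\\
$B$, $D$ & the kernels of one birth and of one death\\
$\Pi_0$, $\Pi$ & the transition matrices of $Z$ and of $(X,Y)$\\
$\wi\Pi_0$, $\wi\Pi$ & their restrictions to positive sizes and to $\cS^*$\\
$\Pi_d$, $K_d$, $S_d$ & the $d$-th block of $\Pi$, its
  conjugate~\eqref{eq:Kd}, and its symmetric form in the reversible case\\
$M[k]$ & the restriction of $M$ to the sizes $n\geq k$\\
$\mu$, $\nu$, $\mu^{(d)}$ & reversible measures for $\wi\Pi_0$, $\wi\Pi$ and
  $\Pi_d$\\
$\theta^{(d)}$, $\theta^D_k$ & the leading eigenvalue of $\Pi_d$, and the
  leading Dirichlet eigenvalue in $\cS^*_k$
\end{tabular}

\end{document}
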